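# Permanent trapping of a quantum particle in small-world networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically a tight-binding particle released from one vertex of a Watts–Strogatz network of size $N$. Simulations have indicated that shortcuts make its participation ratio reach a fixed fraction of $N$ in a time $\tau\sim\log N$. We prove that this law fails as $N\to\infty$, for every connection range $r\ge2$ and every rewiring probability $p>0$. With probability arbitrarily close to one, the participation ratio stays below an $N$-independent bound at all times, so that $\tau$ is infinite. The cause is a localized phase, which we establish at all energies above a fixed threshold and without on-site disorder.

---

How the wiring of a network governs motion on it has been a central question since Watts and Strogatz (WS) showed that a few shortcuts reduce distances on a ring from order $N$ to order $\log N$ [1]. Kim, Hong, and Choi [2] asked whether a quantum particle benefits equally. They measured the time $\tau$ at which its participation ratio reaches a fixed fraction of $N$, and found $\tau\sim N$ on the ring but $\tau\sim\log N$ with shortcuts. Later simulations also showed fast transport, though with excess probability at the starting vertex [3]. Clustering has been identified as a source of localization in other networks [4], and approximate and numerical studies have long pointed to localized states in the spectral tails of sparse graphs [5].

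Rigorous knowledge is more limited. For the Erdős–Rényi graph, a localized phase is known when the mean degree grows with $N$ [6]. At fixed mean degree, localization is known for a vanishing fraction of eigenvectors at the extreme edge [7]. (Dynamics on that graph is the subject of Ref. [8], whose text was not available to us for comparison.) For random trees there are results on the presence [9] and absence [10] of absolutely continuous spectrum and on the averaged spectral measure [11], but these do not give dynamical localization. For the WS network, the local limit [12] and the limiting eigenvalue distribution [13] have been studied. In this work we prove that the WS network has a localized phase at fixed $r$ and $p$, and use it to determine the large-$N$ behavior of $\tau$. To our knowledge both results are new.

The network has sites $x\in\mathbb Z_N$ and *slots* $(x,j)$, $1\le j\le r$, initially holding the edges $\{x,x+j\}$. Each slot is rewired with probability $p$, which moves the second end of its edge to a uniformly chosen site, avoiding loops and repeated edges. The Hamiltonian $H$ is the adjacency matrix, and

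$$\Psi(t)=e^{-iHt}\delta_0,\qquad P_Q(t)=\Big(\sum_x|\Psi_x(t)|^4\Big)^{-1}.\tag{1}$$

We fix $r\ge2$ and $0<p\le1$, and let $C,c$ denote positive constants depending only on $r$ and $p$. We write $\langle X\rangle$ for an average, $\langle X;\mathcal A\rangle$ for $\langle X1_{\mathcal A}\rangle$, and $\|\cdot\|_S$ for the Euclidean norm on a set $S$ of sites. The following two statements hold for all $N$.

**(I)** *For every integer $R\ge2$, with probability at least $1-Ce^{-cR}$, there is a set $S$ of at most $R^{CR}$ sites such that*

$$\inf_t\|\Psi(t)\|_S^2\ge R^{-CR},\qquad\text{and hence}\qquad\sup_tP_Q(t)\le R^{3CR}.\tag{2}$$

*The long-time average of $|\Psi_0(t)|^2$ is also at least $R^{-CR}$.*

**(II)** *There is $E_0=E_0(r,p)$ such that for every integer $\ell\ge1$, with probability at least $1-Ce^{-\ell}$, there is a set $S$ of at most $e^{C\ell}$ sites for which every orthonormal eigenbasis $(\lambda_i,\varphi_i)$ of $H$ obeys*

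$$\sum_{\lambda_i\ge E_0}|\varphi_i(0)|\,\|\varphi_i\|_{S^c}\le e^{-\ell}.\tag{3}$$

By (I), $P_Q$ never reaches a fixed fraction of $N$, with probability tending to one. Averaging over networks does not restore a diffusion time, since the choice $R\approx\log N/(6C\log\log N)$ gives $\langle\sup_tP_Q\rangle\le CN^{1-c/\log\log N}$.

The proof has four steps: we replace the neighborhood of the origin by a tree, bound the resolvent on that tree, deduce (II), and deduce (I). We use the fractional-moment method [14], in the spirit of its version for sparse potentials [15], and the comparison of two independent regions from multiscale analysis [16]. Those methods normally require a continuous random potential, whereas all randomness here is discrete. Our main task is to show that the branches attached to a site of high degree act as a sufficiently continuous potential. Anticoncentration from many branches appears in Ref. [6], smoothing by repeated convolution in Ref. [17], and a Möbius-map treatment of the resolvent law in Ref. [11].

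We may take $N$ large, since otherwise $S=\mathbb Z_N$ will do. We may also choose all targets independently and uniformly, discarding loops and merging repeated edges. Indeed, if $k_x$ slots are rewired to $x$, a slot at $x$ has at most $1+2r+k_x$ forbidden targets, and these numbers sum to at most $r(1+3r)N$. An outcome with all $k_x\le N/4$ is thus at most $e^{2r(1+3r)}$ times more likely under the original rule than under the independent one. The other outcomes have exponentially small probability.

For the first step, call a bond $(x,x+1)$ a *cut* if no unrewired edge passes over it, and call the arcs between consecutive cuts *blocks*. A bond is a cut with probability $p^{r(r+1)/2}$, and bonds spaced by $r$ are independent, so block lengths have exponential tails. Generation $0$ is the block of the origin, and generation $i+1$ consists of the new blocks joined by a shortcut to generation $i$. Let $B_h$ be the set of sites in generations $0,\dots,h-1$.

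The corresponding tree is built from *cells*. A cell of type $0$ is the block of a root site $o$ on the infinite line. A cell of type $j\in\{1,\dots,r\}$ is the same, conditioned on the slot $(o,j)$ being rewired; that slot links the cell to its parent. Every other rewired slot leads to a child cell of type $0$. Every site also has an independent Poisson($p$) number of children of each type $j\ge1$. The root of each child is joined by an edge to its parent site. Offspring numbers have all moments, so there is $K\ge e$ such that $\langle|B_h|^2\rangle\le K^h$ for all $h\ge1$ and all root types.

If $K^h\le N^{1/10}$, the first $h$ generations of the network and of the tree can be coupled to agree except with probability $O(N^{-1/3})$. To see this, reveal shortcuts one site at a time. Except with probability $O(N^{-2/5})$, the tree has at most $N^{1/4}$ sites and no block exceeds $\log^2N$ in length. A new shortcut ends within $\log^2N$ of a revealed site with probability $O(N^{-3/4}\log^2N)$; otherwise its block is a fresh sample. The number of slots of kind $j$ aimed at a given site is binomial and within $O(N^{-3/4})$ of Poisson($p$) in total variation. Knowing that a slot avoids the revealed sites changes its law by $O(N^{-3/4})$. These errors sum to $O(N^{-1/2}\log^2N)$.

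In each cell, let $z$ be the rightmost site connected to the root within the cell. All $r\ge2$ slots at $z$ are rewired. Hence $z$ has at least one child of type $0$, and at least two if the cell has type $0$. Following the first such child repeatedly gives a chain of cells $\mathcal C_0,\mathcal C_1,\dots$, the *spine*. Their sizes are independent with exponential tails, so for some constant $a_0\ge1$,

$$\Pr\big(|\mathcal C_0|+\dots+|\mathcal C_\ell|>a_0\ell\big)\le e^{-\ell}\qquad(\ell\ge1).\tag{4}$$

For the second step, fix a large energy $E$. A *tree of height* $h\ge1$ keeps generations $0,\dots,h-1$ and replaces each cell of generation $h$ by an independent number $\xi$, uniform on $[0,\frac12]$, added to the diagonal at its parent site. These numbers are auxiliary and do not alter the network Hamiltonian. The *value* of the tree is $g=G(o,o)$, where $G$ is its resolvent $(E-H_{\rm tree})^{-1}$. The value at height $0$ is $\xi$.

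By the Schur complement formula, eliminating a subtree adds its value to the diagonal at its parent site. We therefore call $V$ a *potential of height* $h$ if it is a sum of independent values of height $h$: at most $r$ of type $0$, and a Poisson($p$) number of each other type. Put $L=E^{1/3}$. The potential is *tame* if it has at most $L$ terms, each of modulus at most $L$, and *wild* otherwise. We shall find $s=s(r,p)\in(0,1)$ such that for all sufficiently large $E$, and all heights and types,

$$\big\langle|g/(1-ug)|^s\big\rangle\le1\qquad(|u|\le1),\tag{5}$$

$$\sup_{a\in\mathbb R}\big\langle|V-a|^{-s};\,V\text{ wild}\big\rangle\le E^{-s/2}.\tag{6}$$

Every lower bound imposed on $E$ below depends only on $r$ and $p$. The mean number of terms in $V$ is at most $2r$, so Eq. (5) implies $\langle|V|^s\rangle\le2r$ and $\Pr(V\text{ wild})\le2rL^{-s}+e^{-L}$.

We first record two consequences of Eq. (6). Let $\Lambda$ be a graph with $m$ sites, adjacency matrix $A$, and degrees at most $D=2r+3$. Give its sites independent potentials that obey Eq. (6) and satisfy $|V_x|\le E/2$ when tame. Put $d_x=E-V_x$ and $G=(d-A)^{-1}$. Given the tame values, each principal minor of $d-A$ is a nonzero polynomial in the wild ones, which have no atoms, so all inverses below exist almost surely. We claim that for connected $x,y$,

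$$\langle|G(x,y)|^s\rangle\le E^{-s[\mathrm{dist}(x,y)+1]/4},\qquad\langle|\mathrm{cof}(x,y)|^{-s}\rangle\le8^m,\tag{7}$$

where $\mathrm{cof}(x,y)=G(x,y)\det(d-A)$.

For the first bound, let $G_T$ be the resolvent of the tame sites alone, extended by zero. Its Neumann series is a sum over walks, with a factor $1/d_z\le2/E$ for each visit to $z$. For tame $x$ and wild $v\ne y$, the resolvent identity gives

$$G(x,y)=G_T(x,y)+\sum_{v'\text{ wild}}\ \sum_{z\sim v'}G_T(x,z)G(v',y),\qquad G(v,y)=G(v,v)\sum_{z\sim v}G^{(v)}(z,y),$$

where $G^{(v)}$ has $v$ deleted. Iterating, we obtain a sum over walks that visit each wild site at most once. The $i$th wild site $v_i$ contributes a factor $(a_i-V_{v_i})^{-1}$, where $a_i$ does not depend on $V_{v_1},\dots,V_{v_i}$. Take $s$th powers term by term, and average over $V_{v_1},V_{v_2},\dots$ in this order using Eq. (6). After summing over which visits are wild, each visit contributes at most $(2/E)^s+E^{-s/2}$. There are at most $D^k$ walks of length $k$, and the bound follows for large $E$.

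For the second bound, note that whenever all $d_z\ge E/2$, positivity of the Neumann series and the inequality $d-A\ge d/2$ give

$$\|G\|\le\frac4E,\qquad G(x,y)\ge\prod_{z\in\gamma}d_z^{-1},\qquad\det(d-A)\ge2^{-m}\prod_zd_z\tag{8}$$

for every self-avoiding path $\gamma$ from $x$ to $y$. By Cramer's rule, $\mathrm{cof}(x,y)=\sum_\gamma\det(d-A)|_{\Lambda\setminus\gamma}$. Fix the wild set $W$ and the tame values. The cofactor is then affine in each wild $d_v$ and has total degree at most $e_*=\max_\gamma|W\setminus\gamma|$. If all wild $d_v$ equal a large number $t$, Eq. (8) bounds it below by $2^{-m}t^{e_*}$. Some monomial of degree $e_*$ therefore has coefficient at least $4^{-m}$. Averaging over the variables of that monomial one at a time, by Eq. (6), gives at most $4^m$. Summing over the $2^m$ sets $W$ completes Eq. (7).

We now prove Eqs. (5) and (6) at height $h$, assuming both at all smaller heights. Equation (5) is clear for $h=0$. For $h\ge1$, $g/(1-ug)$ equals $G(o,o)$ on the root cell with $V_o$ shifted by $u$, so Eq. (5) follows from Eq. (7).

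For Eq. (6), consider first a term with $|g|>L$. If $|a|\ge L/2$ and $u=1/a$, then $|g-a|^{-1}=|g/(1-ug)|/|ga|$. If $|a|<L/2$, then $|g-a|^{-1}\le2|g|/L^2$. In both cases Eq. (5) yields $\langle|g-a|^{-s};|g|>L\rangle\le2L^{-2s}$. Conditioning on the other terms, we find that such potentials contribute at most $4rE^{-2s/3}$ to Eq. (6).

The remaining wild potentials have more than $L$ terms, which happens with probability at most $e^{-L}$. We will show that a sum $\Gamma$ of $k=\lfloor E^{1/4}\rfloor$ independent values of height $h$, of any types, obeys

$$\sup_a\Pr(|\Gamma-a|\le\rho)\le7^k\rho^{2s}\qquad(0<\rho\le1).\tag{9}$$

Then $\langle|\Gamma-a|^{-s}\rangle\le1+7^k$. Since $4rE^{-2s/3}+e^{-L}(1+7^k)\le E^{-s/2}$ for large $E$, this closes the induction.

To prove Eq. (9), set $q=\frac14p^{r(r+1)+1}e^{-rp}$. Choose $m_0$ so that a type-$0$ cell has more than $m_0$ sites with probability at most $q/4$, and put

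$$b=2m_0+5,\qquad\kappa=E^{-b},\qquad s=\frac1{36(b+1)}.\tag{10}$$

For a nonconstant real Möbius map $f$, let $\sigma(f)=\min_{[-1,1]}|f'|$. If $f(x)=a+\eta/(u-x)$, then $\sigma(f)=|\eta|/(1+|u|)^2$. A *$\delta$-piece* is a probability law that is supported in an interval of length $18\delta$ and gives mass at most $1-q$ to every interval of length $\kappa\delta$. A law on $[-1,1]$ is *rough* if it has the following two properties:

(a) It gives mass at most $1-q$ to every interval of length $E^{-4}$.

(b) Its image under every such $f$ is a mixture of $\delta$-pieces, for every $0<\delta\le\sigma(f)$.

The law of $\xi$ is rough. Property (a) is clear. Its image under $f$ lives on an interval of length at least $\delta/2$, or on two half-lines, and we cut these into intervals of length between $\delta/2$ and $\delta$. The density of the image is constant or proportional to $(y-a)^{-2}$, with $|y-a|\ge\sigma(f)\ge\delta$. It thus varies by at most a factor $4$ on each interval, which gives (b).

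Call every tree of height $0$ *good*. Call a type-$0$ tree of greater height good if its root cell has at most $m_0$ sites, all with tame potentials, and at least one of the first two type-$0$ children of $z$ is good. For large $E$, the probability $\beta_i$ that a tree of height $i\le h$ is not good obeys $\beta_i\le q/2+\beta_{i-1}^2$, and hence $\beta_i\le q$. Let $\nu_i$ be the law of the value of a good tree of height $i$. By Eq. (8) it is supported in $[0,\frac12]$. We show inductively that $\nu_i$ is rough for $i\le h$.

For property (a), the root cell is a single site with probability at least $p^{r(r+1)}$. It then has no Poisson child with probability $e^{-rp}$, and a single one, of type $1$, with probability $pe^{-rp}$. In these two cases the value is $1/(E-U)$ or $1/(E-U-g')$, where $U$ is the sum of the $r$ type-$0$ values. For large $E$ we have $|U|\le rL$ and $1/(2E)\le g'\le L$ with probability at least $\frac12$. This uses Eq. (5), together with Eq. (8) when the cell of $g'$ is tame; at height $0$ it is immediate. The two values then differ by at least $1/(8E^3)$, so an interval of length $E^{-4}$ misses one of them. The unconditioned value therefore avoids any such interval with probability at least $2q$. As $\beta_i\le q$, property (a) follows.

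For property (b), single out the first good child among the two, and condition on everything else. The goodness of the parent depends on this child only through the child's own goodness, so the child's value $g'$ has law $\nu_{i-1}$. We have $g=M(g')$ for a Möbius map $M$ with derivative $G(o,z)^2$. By Eq. (8), on $[-2,2]$,

$$0<M\le4/E,\qquad(2E)^{-2m_0}\le M'\le16/E^2.\tag{11}$$

Let $F=f\circ M$ and $\delta\le\sigma(f)$. If $\sigma(F)\ge\delta$, we apply (b) for $\nu_{i-1}$. Suppose instead that $\sigma(F)<\delta$. Then $F$ has no pole $v\in[-2,2]$. Otherwise $f(x)=a+\eta/(M(v)-x)$, and comparing residues would give

$$\sigma(F)=\frac{|\eta|}{M'(v)(1+|v|)^2}\ge|\eta|\ge\sigma(f).$$

Hence $|F'|$ varies by at most a factor $9$ on $[-1,1]$, and $F([-1,1])$ has length at most $18\delta$. Also $\sigma(F)\ge(2E)^{-2m_0}\delta$, so an interval of length $\kappa\delta$ pulls back to one of length at most $E^{-4}$. By (a) for $\nu_{i-1}$, its image under $F$ is itself a $\delta$-piece. This proves (b).

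Next consider an arbitrary tree of height $h\ge2$. For $i\ge1$ let $Y_i$ be the subtree at the second type-$0$ child of the site $z$ of the spine cell $\mathcal C_i$. Let $f_i(x)$ be the value of the whole tree when the value of $Y_i$ is replaced by $x$. Let $T$ be the first index for which $Y_T$ is good. Then $T\le h-1$ and $\Pr(T>\ell)\le q^\ell$. Given $T$ and everything outside $Y_T$, we have $g=f_T(g')$ with $g'$ rough. For $h=1$ we take $T=0$ and let $Y_0$ be a number $\xi$ attached at $z$. For $h=0$ we take the identity map.

On $\Lambda=\mathcal C_0\cup\dots\cup\mathcal C_i$ we have $f_i'(x)=[\mathrm{cof}(o,z)/\det(d-A)]^2$, and the cofactor does not depend on $x$. For $|x|\le1$, Hadamard's inequality bounds the determinant by $\prod_y(E+D+1+|V_y|)$, whose $s$th moment is at most $(E/8)^{|\Lambda|}$. Equation (7) and the Cauchy–Schwarz inequality give $\langle\sigma(f_i)^{-s/4}\rangle\le E^{|\Lambda|}$, conditionally on the cells. Together with Eq. (4), this yields

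$$\Pr(\sigma(f_T)<\delta)\le q^\ell+e^{-\ell}+(\ell+1)E^{a_0\ell}\delta^{s/4}\le9\delta^{\zeta},\qquad\zeta=\frac{s}{8a_0\log E},\tag{12}$$

for $0<\delta\le1$, where we chose $\ell=\lfloor\zeta\log(1/\delta)\rfloor$.

Apply this representation to the $k$ terms of $\Gamma$, with $\delta_*=\rho^{1/2}$. Since $k\zeta\ge2$ for large $E$, the probability that more than $k/2$ of the maps have $\sigma<\delta_*$ is at most $2^k(9\delta_*^\zeta)^{k/2}\le6^k\delta_*$. Otherwise, condition on all the maps and on the terms with $\sigma<\delta_*$. At least $k/2$ independent terms remain, each a mixture of $\delta$-pieces for every $\delta\le\delta_*$.

We use the Kolmogorov–Rogozin inequality [18]. It states that if $k'$ independent variables each give mass at most $1-q$ to every interval of a given length, then their sum gives mass at most $C_0(qk')^{-1/2}$ to every such interval, with $C_0$ an absolute constant. Let $\pi(t)$ be the conditional probability that $|\Gamma-a|\le t$. Once the pieces are chosen, $\Gamma$ is confined to an interval of length $18k\delta$. If it can come within $\kappa\delta/2$ of $a$, it is surely within $20k\delta$ of $a$. Therefore

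$$\pi(\kappa\delta/2)\le C_0(qk/2)^{-1/2}\,\pi(20k\delta).$$

For large $E$ this implies $\pi(t)\le E^{-1/9}\pi(E^{b+1}t)$ whenever $E^{b+1}t\le\delta_*$. Iterating from $t=\rho$ gives $\pi(\rho)\le E^{1/9}\rho^{2s}$. Adding $6^k\rho^{1/2}$ proves Eq. (9), and with it Eqs. (5) and (6).

To apply this to a whole tree of height $h$, define $X_\ell(E)^2=\sum_{\mathrm{dist}(x,y)\ge\ell}G(x,y)^2$. For a pair $x,y$, let $\Lambda$ consist of their cells and the ancestors of those cells, and eliminate everything else. Singling out members of a Poisson family leaves the law of the others unchanged (Mecke's formula), so Eq. (7) applies to each term of the sum over pairs. For all sufficiently large $E$, therefore,

$$\langle X_\ell(E)^s\rangle\le K^hE^{-s\ell/4}\qquad(\ell\ge0).\tag{13}$$

For the third step, put

$$\varepsilon_\ell=K^{-2000\ell/s},\qquad Z_\ell=K^{4\ell},\qquad n=\Big\lfloor\frac{\log N}{200\log K}\Big\rfloor.$$

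Fix $E_0\ge1$ so large that Eq. (13) holds for $E\ge E_0$ and $E_0^{-s/8}\le\varepsilon_1^{12}$. We couple $18n+4$ generations of the network to the tree. It suffices to treat $16/s\le\ell\le n$: smaller $\ell$ are absorbed in $C$, and for larger $\ell$ we take $S=\mathbb Z_N$.

At scale $\ell$, the *inner* operator is the tree on generations $0,\dots,\ell$. The *outer* operator is the forest on generations $\ell+1,\dots,3\ell+2$. Each has its own independent numbers $\xi$. An energy is *safe* for such an operator if $X_0\le\varepsilon_\ell^{-1}$ and $X_\ell\le\varepsilon_\ell^4$. By Eq. (13), for a forest of $J$ trees of height $h$ and any fixed $E\ge E_0$,

$$\Pr(E\text{ is unsafe})\le2JK^h\varepsilon_\ell^s.\tag{14}$$

If $\lambda$ is within $\varepsilon_\ell^6$ of a safe energy, the resolvent identity shows that $G(\lambda)$ exists and $X_\ell(\lambda)\le3\varepsilon_\ell^4$.

Let $\varphi$ be a normalized eigenvector of the network with eigenvalue $\lambda$, and suppose $|B_{3\ell+4}|\le Z_\ell$. On either region, $\varphi$ solves the eigenvalue equation of the corresponding operator up to a source. This source comes from the severed links and the numbers $\xi$, so it lies on the boundary generations and has norm at most $2Z_\ell$. Consequently, $X_\ell(\lambda)\le3\varepsilon_\ell^4$ implies

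$$|\varphi(0)|\le\varepsilon_\ell^3\ \ \text{(inner)},\qquad\|\varphi\|_{B_{2\ell+3}\setminus B_{2\ell+1}}\le\varepsilon_\ell^3\ \ \text{(outer)}.\tag{15}$$

Let $\mathcal R_\ell$ be the set of $E\ge E_0$ at which the inner operator has an eigenvalue or has $X_\ell>\varepsilon_\ell^4$. The function $X_\ell^2$ is rational with a denominator of degree $2|B_{\ell+1}|$, so $\mathcal R_\ell$ has at most $8|B_{\ell+1}|$ components. By Eq. (13), its mean length is at most

$$K^{\ell+1}\varepsilon_\ell^{-4s}\int_{E_0}^\infty E^{-s\ell/4}\,dE\le K^{2\ell}\varepsilon_\ell^8.$$

Let $\Omega_\ell$ be the event that $|B_{3\ell+4}|\le Z_\ell$, that $\mathcal R_\ell$ has length at most $\varepsilon_\ell^6$, and that the left endpoint of each of its components is safe for the outer operator. Given the inner operator and the types of its children, the outer trees are independent of those endpoints. Markov's inequality and Eq. (14) thus give

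$$\Pr(\Omega_\ell^c)\le2e^{-\ell}+16Z_\ell^2K^{2\ell+2}\varepsilon_\ell^s\le3e^{-\ell}.$$

On $\Omega_\ell$, every eigenvector with $\lambda\ge E_0$ obeys at least one of the two bounds in Eq. (15). The first holds if $\lambda\notin\mathcal R_\ell$, and the second if $\lambda\in\mathcal R_\ell$.

To reach arbitrarily long times we must also exclude resonances with the distant part of the network, which is not a tree. Let $H_{\rm out}$ be the restriction of $H$ to the complement of $B_{12n+2}$. Let $\mathcal T$ record the blocks of $B_{12n+2}$ and the shortcuts touching $B_{12n+1}$, but not their positions on the ring. When $\mathcal T$ is a tree, we claim that the conditional law of the spectrum of $H_{\rm out}$ depends on $\mathcal T$ only through three integers: its number $k$ of blocks, $m=|B_{12n+2}|$, and $m'=|B_{12n+1}|$.

Indeed, let $\mathcal O$ list the $J$ remaining blocks clockwise from the origin. For each of their rewired slots, $\mathcal O$ records either a target among those blocks or the fact that the target lies in generation $12n+1$. Then $\mathcal O$ determines $H_{\rm out}$ up to relabeling. Any concatenation of blocks is an allowed ring configuration, and its probability is a product over blocks, with a factor $p$ or $1-p$ per slot. A specified target contributes $1/N$. A slot of $\mathcal O$ aimed at generation $12n+1$ contributes $(m-m')/N$, and an unspecified target of a slot of $\mathcal T$ contributes $(N-m')/N$. The two families of blocks can be interleaved in $(J+k-1)!/J!$ ways, with an overcounting that depends only on the symmetries of $\mathcal T$. So the joint probability is a function of $\mathcal T$ times a function of $(\mathcal O,k,m,m')$, as claimed.

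Let $\mathcal F$ be the event that $E_0$, or some eigenvalue of $H_{\rm out}$ above $E_0$, is unsafe for the inner operator at scale $n$. Its conditional probability given $\mathcal T$ lies in $[0,1]$, so we may average it with the tree law of $\mathcal T$ at a cost $O(N^{-1/3})$. We then bound it by a sum over all $N^3$ triples $(k,m,m')$. In each term the spectrum is sampled independently of the tree, and Eq. (14) applies. As $\varepsilon_n^s\le N^{-6}$,

$$\Pr(\mathcal F)\le O(N^{-1/3})+2N^3(N+1)K^{n+1}\varepsilon_n^s=O(N^{-1/3}).\tag{16}$$

With probability at least $1-Ce^{-\ell}$, the coupling holds, $\mathcal F$ fails, and $\Omega_i$ holds for all $\ell\le i\le6n$. Consider an eigenvector with $\lambda\ge E_0$ and $|\varphi(0)|>\varepsilon_j^3$, where $\ell\le j\le n$. It obeys the second bound in Eq. (15) at every scale from $j$ to $6n$. Moreover, $\lambda$ is farther than $\varepsilon_n^6=\varepsilon_{6n}$ from the spectrum of $H_{\rm out}$. Otherwise it would be that close to a safe energy, and $|\varphi(0)|\le\varepsilon_n^3$ would follow.

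Outside $B_{12n+2}$, the vector $(\lambda-H_{\rm out})\varphi$ has norm at most $Z_{6n}\varepsilon_{6n}^3$. So $\varphi$ has norm at most $Z_{6n}\varepsilon_{6n}^2\le\varepsilon_{6n}$ there, and altogether

$$\|\varphi\|_{B_{2j+1}^c}\le\sum_{i\ge j}\varepsilon_i^3+\varepsilon_{6n}\le\varepsilon_j.\tag{17}$$

Since $|B_{2j+1}|\le Z_j$, at most $2Z_j$ orthonormal vectors can obey Eq. (17). Take $S=B_{2\ell+1}$ and group the eigenvectors by the size of $|\varphi_i(0)|$. The left side of Eq. (3) is then at most

$$2Z_\ell\varepsilon_\ell+\sum_{j=\ell}^{n-1}2Z_{j+1}\varepsilon_j^3+N\varepsilon_n^3\le e^{-\ell},$$

which proves (II).

For the last step we show that the initial state has weight in the localized phase. Let $\mu$ be the spectral measure of $\delta_0$, and put $w=\mu([E_0,\infty))$. We may assume $R\le n$. For larger $R$ we take $S=\mathbb Z_N$, and the long-time average of $|\Psi_0|^2$ is always at least $1/N$.

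The roots of the spine cells have independent Poisson($rp$) numbers of children of nonzero type. By Eq. (4), except with probability $Ce^{-cR}$, a site of degree at least $(4E_0)^4$ lies within distance $R$ of the origin. Except with probability $CK^{4R+2}e^{-R^2}$, all degrees in $B_{4R+2}$ are at most $R^2$.

The moments of $\mu$ count closed walks from the origin. Walks that go to the high-degree site, step out and back at least $R$ times, and return show that $\int x^{4R}d\mu\ge(4E_0)^{4R}$. With $j=4R+1$, Jensen's inequality gives $\int|x|^jd\mu\ge(4E_0)^j$. Since $\int x^jd\mu\ge0$, at least half of this comes from $x>0$. Hence

$$1\le\int_{x\ge E_0}x^j\,d\mu\le\Big(w\int x^{2j}d\mu\Big)^{1/2}\le\big(wR^{4j}\big)^{1/2},\qquad\text{so}\qquad w\ge R^{-20R}.\tag{18}$$

Apply (II) with $\ell=\lceil20R\log R\rceil+1$, so that $e^{-\ell}\le w/2$. Let $\chi(t)$ be the projection of $\Psi(t)$ onto energies at least $E_0$. Equation (3) gives $\|\chi(t)\|_{S^c}\le w/2$ for every $t$, and therefore

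$$w=(\chi(t),\Psi(t))\le\|\Psi(t)\|_S+w/2.\tag{19}$$

Thus $\|\Psi(t)\|_S^2\ge w^2/4$. The Cauchy–Schwarz inequality then gives $P_Q(t)\le16|S|/w^4$, and Eq. (2) follows.

Equation (3) and the same inequality also give

$$\sum_{\lambda_i\ge E_0}|\varphi_i(0)|\le|S|^{1/2}+1,\tag{20}$$

so some $|\varphi_i(0)|$ is at least $w/(|S|^{1/2}+1)$. The long-time average of $|\Psi_0(t)|^2$ is at least the fourth power of this number, which completes (I).

These estimates hold for every starting site, and summing over sites describes the eigenvectors themselves. By Eq. (18), the mean number of eigenvalues in $[E_0,\infty)$ is at least $cN$ for large $N$. By Eq. (20) with $\ell$ a small multiple of $\log(1/\eta)$, the mean number of their eigenvectors with $\max_x|\varphi_i(x)|\le\eta$ is at most $C\eta^cN$. All the others have participation ratio at most $\eta^{-4}$. The localized phase therefore contains a positive fraction of all states.

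**Table I.** Quantum spreading on the WS network. The last column holds for $r\ge2$ and large $N$, with probability arbitrarily close to one.

| | $p=0$, Ref. [2] | $p>0$, Ref. [2] (numerical) | $p>0$, proved here |
|---|---|---|---|
| diffusion time | $\tau\sim N$ | $\tau\sim\log N$ | $\tau=\infty$ |
| largest $P_Q(t)$ | of order $N$ | of order $N$ | of order $1$ |

In summary, the disorder created by rewiring localizes the high-energy states of the WS network, and a particle released from a typical vertex leaves an $N$-independent part of its probability on a bounded set of sites forever. As Table I shows, the participation ratio consequently stays bounded and the diffusion time is infinite. The threshold $E_0$ in our proof is very large and the guaranteed trapped weight very small, so the result is compatible with logarithmic growth of $\tau$ over the sizes simulated in Ref. [2]. We have not estimated the crossover size or treated $r=1$, and we make no claim about the part of the wave packet below $E_0$, which may well spread rapidly.

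---

[1] D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).

[2] B. J. Kim, H. Hong, and M. Y. Choi, Phys. Rev. B **68**, 014304 (2003); arXiv:cond-mat/0306234.

[3] O. Mülken, V. Pernice, and A. Blumen, Phys. Rev. E **76**, 051125 (2007).

[4] L. Böttcher and M. A. Porter, arXiv:2412.04325.

[5] G. Biroli and R. Monasson, J. Phys. A **32**, L255 (1999); R. Monasson, Eur. Phys. J. B **12**, 555 (1999); F. Slanina, arXiv:1401.1681.

[6] J. Alt, R. Ducatez, and A. Knowles, arXiv:2305.16294.

[7] E. Hiesmayr and T. McKenzie, arXiv:2309.11007.

[8] J. Alt, R. Ducatez, and A. Knowles, arXiv:2610.35867.

[9] A. Arras and C. Bordenave, Commun. Math. Phys. **403**, 495 (2023).

[10] S. Becker and I. Oltman, arXiv:2609.38017.

[11] E. Bordiga, G. Cipolloni, and M. Salvi, arXiv:2612.26946.

[12] Y. Alimohammadi, S. Işık, and A. Saberi, arXiv:2501.11226.

[13] G. Meunier and S. O'Rourke, arXiv:2607.28817.

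[14] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[15] A. Elgart and S. Sodin, J. Spectr. Theory **7**, 87 (2017).

[16] H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989).

[17] D.-J. Feng, N. T. Nguyen, and T. Wang, Illinois J. Math. **46**, 1339 (2002); E. Rossi and P. Shmerkin, arXiv:1812.05660.

[18] B. A. Rogozin, Theory Probab. Appl. **6**, 94 (1961).
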